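\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observ}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{discussion}[theorem]{Discussion}

\newcommand{\tp}{\operatorname{tp}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\keq}{\mathfrak{k}^{\mathrm{eq}}}
\newcommand{\gC}{\mathfrak{C}}

\begin{document}

\title{Stable theories and representation by ultrapowers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cohen and Shelah that a complete theory is stable if and only if its models are representable over sets, with the original cardinal bounds. The proof uses no forking. The representation is read off a chain of ultrapowers, and stability is needed only to exchange two limits. A short separate argument covers $\omega$-stable theories.
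\end{abstract}

\maketitle

\section{Preliminaries}

\begin{convention}
$T$ is a complete first-order theory, and $|T|\geq\aleph_0$ is the number of its formulas.
\begin{enumerate}
\item Models of $T$ are elementary submodels of a monster model $\gC$. Tuples are finite, and $\varphi(\bar a)$ also stands for its truth value in $\gC$.
\item $T$ is \emph{stable} if there are no formula $\varphi$ and tuples $\bar b_m,\bar c_n$ $(m,n<\omega)$ such that $\varphi(\bar b_m,\bar c_n)$ holds exactly when $m\leq n$.
\item A structure is \emph{unary} if its vocabulary consists of unary predicates and partial unary functions, besides equality. An atomic formula containing an undefined term is false. The class of pure sets is $\keq$.
\end{enumerate}
\end{convention}

\begin{definition}[cf.\ \cite{CS}]\leavevmode
\begin{itemize}
\item $\Ex^1_{\mu,\kappa}(\mathfrak k)$ consists of the expansions of members of the class $\mathfrak k$ by a partition $\langle P_\alpha:\alpha<\mu\rangle$, with empty parts allowed, and partial unary functions $\langle F_\beta:\beta<\kappa\rangle$ satisfying $F_\beta(P_\alpha)\subseteq\bigcup_{\gamma<\alpha}P_\gamma$.
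\item $\Ex^2_{\mu,\kappa}(\keq)$ consists of the algebras of well-founded terms over a set of generators, with $\mu$ operation symbols of each arity $<\kappa$. We view such an algebra as a unary structure. Its predicates tell whether a term is a generator and, if not, what its outermost symbol is. For each $\gamma<\kappa$, a partial function returns the $\gamma$-th argument of a term.
\end{itemize}
\end{definition}

\begin{definition}[cf.\ \cite{CS}]
Let $M\models T$. A map $f:M\to I$ is a \emph{weak representation} if, for all tuples $\bar b,\bar b'$ from $M$,
\[
\tp_{\rm qf}(f(\bar b),I)=\tp_{\rm qf}(f(\bar b'),I)\ \Longrightarrow\ \tp(\bar b)=\tp(\bar b').
\]
It is a \emph{representation} if, in addition, its range is closed under the functions of $I$. We call $T$ (weakly) \emph{$\mathfrak k$-representable} if each of its models has a (weak) representation in a member of $\mathfrak k$.
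\end{definition}

\begin{discussion}
In $\Ex^1_{\mu,\kappa}$ the first index counts the parts and the second counts the functions. This agrees with \cite{Sh1043} and with the representation constructed in \cite{CS}, although the definition in \cite{CS} lists the indices in the other order.

In an expanded term algebra, two tuples have the same quantifier-free type in our sense exactly when an isomorphism between their closures under subterms and the $F_\beta$ carries one to the other. This is the condition with which the proofs in \cite{CS} work. Formulas must not be allowed to build larger terms, since $P_0(G(x,y))$ could then define any binary relation.
\end{discussion}

\begin{fact}[{\cite[II.2.13]{Shc}}]\label{f:count}
If there is $\lambda\geq|T|$ such that there are at most $\lambda$ complete $1$-types over every set of size at most $\lambda$, then $T$ is stable.
\end{fact}

\section{Stable theories}

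\begin{discussion}
Our aim is a new proof of the main theorem of \cite{CS}, which is the following equivalence.
\end{discussion}

\begin{theorem}[Cohen--Shelah]\label{t:main}
The following are equivalent.
\begin{enumerate}
\item $T$ is stable.
\item $T$ is $\Ex^1_{|T|^+,|T|}(\keq)$-representable.
\item $T$ is $\Ex^1_{\mu_1,\kappa_1}(\Ex^2_{\mu_2,\kappa_2}(\keq))$-representable for some $\mu_1,\kappa_1,\mu_2,\kappa_2$.
\end{enumerate}
\end{theorem}

For $(2)\Rightarrow(3)$, form a term algebra over the representing structure, put the new terms in $P_0$, and leave the $F_\beta$ undefined on them. The implication $(1)\Rightarrow(2)$ is Theorem \ref{t:rep}. We begin with $(3)\Rightarrow(1)$, which is a count of types.

\begin{theorem}\label{t:converse}
If $T$ is weakly representable in a class of unary structures with a fixed vocabulary $\tau$, then $T$ is stable.
\end{theorem}

\begin{proof}
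Put $\theta=|T|+|\tau|$ and $\lambda=2^\theta$. Given $A$ with $|A|\leq\lambda$, take a model $M\supseteq A$ realizing all $1$-types over $A$, and a weak representation $f:M\to I$. The closure $C$ of $f(A)$ under the functions of $I$ has size at most $\lambda$.

To $b\in M$ attach the quantifier-free type of $f(b)$ and the map $\sigma\mapsto\sigma(f(b))$, restricted to those $\tau$-terms $\sigma(x)$ whose value lies in $C$. These data take at most $2^\theta\cdot\lambda^\theta=\lambda$ values. The only atomic formulas in more than one variable are the equations $\sigma(x)=\sigma'(y)$. So the data determine the quantifier-free type of $f(b)$ over $f(A)$, and hence $\tp(b/A)$. Now apply Fact \ref{f:count}.
\end{proof}

\begin{discussion}
For $(1)\Rightarrow(2)$, Cohen and Shelah cut a model into strongly independent layers, using the forking calculus, the finite equivalence relation theorem and definability of types. The refinements in \cite{Sh1043} also use stable systems. We instead cover the model by a chain of ultrapowers of a small submodel. Each element then unfolds into a tree of earlier elements. We show that types depend only on the leaves of these trees and on which nodes come from the same stage of the chain. The order of the stages does not matter.

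The ingredients are classical. Chains of ultrapowers go back to \cite{Ko}, and their saturation is studied in \cite[Ch.~VI]{Shc}. Stability as an exchange of limits comes from Grothendieck and from Krivine and Maurey; see \cite{BY,KM}. Claim \ref{c:limit} is a form of the fact that heirs are coheirs in a stable theory \cite{LP}. The closest construction we know is that of Halevi, Kaplan and Shelah \cite[\S3]{HKS}, who build infinitary Ehrenfeucht--Mostowski models from ultrafilter averages. They prove invariance under order-preserving maps of the indices, and use forking to obtain saturation.
\end{discussion}

\begin{convention}
From now on $T$ is stable and $\kappa=|T|$. Let $J$ be the set of finite subsets of $\kappa$. Fix an ultrafilter $U$ on $J$ containing $\{j:\xi\in j\}$ for every $\xi<\kappa$. For truth values $t_j$ $(j\in J)$, let $\lim_j t_j$ be the value taken on a set in $U$. A family $\langle\bar b_j:j\in J\rangle$ \emph{converges to $\bar a$ over $A$} if $\varphi(\bar a)=\lim_j\varphi(\bar b_j)$ for every formula $\varphi$ over $A$.
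\end{convention}

The proof of $(1)\Rightarrow(2)$ uses stability only through the identity
\begin{equation}\label{e:swap}
\lim_i\lim_j\varphi(\bar b_i,\bar c_j)=\lim_j\lim_i\varphi(\bar b_i,\bar c_j),
\end{equation}
valid for all families of tuples and all formulas with parameters (Claim \ref{c:swap}).

\begin{observ}\label{o:conv}
If $|A|\leq\kappa$ and every formula in $\tp(\bar a/A)$ has a solution in $B$, then some family of tuples from $B$ converges to $\bar a$ over $A$.
\end{observ}

\begin{proof}
List the type as $\{\psi_\xi:\xi<\kappa\}$, and take $\bar b_j$ from $B$ satisfying $\bigwedge_{\xi\in j}\psi_\xi$.
\end{proof}

\begin{claim}\label{c:limit}
For every model $N$ and every $a\in\gC$, the type $\tp(a/N)$ is realized in the ultrapower $N^J/U$.
\end{claim}

\begin{proof}
By adding witnesses in $\omega$ steps, find $B\subseteq N$ of size at most $\kappa$ such that every formula $\psi(\bar y)$ over $B\cup\{a\}$ with a solution in $N$ has one in $B$. Since $N\prec\gC$, every formula in $\tp(a/B)$ has a solution in $N$, and so in $B$. By Observation \ref{o:conv}, some family $\langle b_i\rangle$ from $B$ converges to $a$ over $B$.

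Let $\bar c$ be any tuple from $N$. By the same observation, some family $\langle\bar c_j\rangle$ from $B$ converges to $\bar c$ over $B\cup\{a\}$. For every formula $\varphi$, \eqref{e:swap} gives
\[
\varphi(a,\bar c)=\lim_j\varphi(a,\bar c_j)=\lim_j\lim_i\varphi(b_i,\bar c_j)
=\lim_i\lim_j\varphi(b_i,\bar c_j)=\lim_i\varphi(b_i,\bar c).
\]
By \L o\'s's theorem, $\langle b_i\rangle/U$ realizes $\tp(a/N)$.
\end{proof}

\begin{definition}
A \emph{tower} is an increasing continuous chain $\langle N_\alpha:\alpha\leq\delta\rangle$ of models, together with an isomorphism over $N_\alpha$ between $N_{\alpha+1}$ and $N_\alpha^J/U$ for each $\alpha<\delta$.

The \emph{height} $\hgt(x)$ of $x\in N_\delta$ is the least $\alpha$ with $x\in N_\alpha$. It is $0$ or a successor. For $x$ of height $\alpha+1$, fix a family $\langle x[j]:j\in J\rangle$ from $N_\alpha$ representing $x$ in the ultrapower. For $x\in N_0$ put $x[j]=x$. On tuples, $[j]$ acts entry by entry.
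\end{definition}

If the entries of $\bar y$ all have the same nonzero height, and the entries of $\bar w$ have smaller heights, then \L o\'s's theorem says that
\begin{equation}\label{e:los}
\varphi(\bar y,\bar w)=\lim_j\varphi(\bar y[j],\bar w).
\end{equation}

\begin{claim}\label{c:tower}
For every $M\models T$ there is a tower with $|N_0|\leq\kappa$ and $N_0\subseteq M\subseteq N_\delta$, such that for each $\alpha<\delta$ some $a_\alpha\in M$ has height $\alpha+1$.
\end{claim}

\begin{proof}
Start with any $N_0\prec M$ of size at most $\kappa$, and take unions at limit stages. If $M\not\subseteq N_\alpha$, pick $a_\alpha\in M\setminus N_\alpha$. By Claim \ref{c:limit} and the saturation of $\gC$, there is an elementary embedding of $N_\alpha^J/U$ into $\gC$ over $N_\alpha$ whose image contains $a_\alpha$. Let $N_{\alpha+1}$ be that image. The $a_\alpha$ are distinct, so the process stops at some $\delta<|M|^+$.
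\end{proof}

\begin{definition}
A \emph{matching} in a tower is a relation $R\subseteq N_\delta\times N_\delta$ such that, for all $(x,x'),(y,y')\in R$:
\begin{enumerate}
\item[(a)] if $x$ or $x'$ lies in $N_0$, then $x=x'$;
\item[(b)] $(x[j],x'[j])\in R$ for every $j\in J$;
\item[(c)] $\hgt(x)=\hgt(y)$ if and only if $\hgt(x')=\hgt(y')$.
\end{enumerate}
A matching need not preserve the order of heights.
\end{definition}

\begin{lemma}\label{l:match}
If a matching relates $\bar x$ to $\bar x'$ entry by entry, then $\tp(\bar x)=\tp(\bar x')$.
\end{lemma}

\begin{proof}
Fix the matching. Let $\alpha$ be the largest height in $\bar x$, and $\beta$ the largest in $\bar x'$. We use induction on $(\alpha,\beta)$, ordered lexicographically. If $\alpha=0$ or $\beta=0$, then $\bar x=\bar x'$ by (a). Otherwise let
\[
u=\{k:\hgt(x_k)=\alpha\},\qquad v=\{k:\hgt(x'_k)=\beta\}.
\]
By (c), $u$ and $v$ are classes of a single equivalence relation on the positions, so they are equal or disjoint. Fix a formula $\varphi$.

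\emph{Case 1: $u=v$.} Write $\bar x=(\bar y,\bar w)$ and $\bar x'=(\bar y',\bar w')$, with $\bar y,\bar y'$ in the positions $u$. By \eqref{e:los}, (b) and the induction hypothesis,
\[
\varphi(\bar y,\bar w)=\lim_i\varphi(\bar y[i],\bar w)=\lim_i\varphi(\bar y'[i],\bar w')=\varphi(\bar y',\bar w').
\]

\emph{Case 2: $u\cap v=\emptyset$.} Write $\bar x=(\bar y,\bar z,\bar w)$ and $\bar x'=(\bar y',\bar z',\bar w')$, with $\bar y,\bar y'$ in the positions $u$ and $\bar z,\bar z'$ in the positions $v$. Replacing $\bar y,\bar y'$ by $\bar y[i],\bar y'[i]$ lowers $\alpha$. Replacing $\bar z,\bar z'$ by $\bar z[j],\bar z'[j]$ lowers $\beta$ and does not raise $\alpha$. So, by (b), the induction hypothesis applies after either replacement or both. Using \eqref{e:los}, the induction hypothesis, and \eqref{e:los} again, we get
\begin{align*}
\varphi(\bar x)&=\lim_i\varphi(\bar y[i],\bar z,\bar w)
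=\lim_i\varphi(\bar y'[i],\bar z',\bar w')
=\lim_i\lim_j\varphi(\bar y'[i],\bar z'[j],\bar w'),\\
\varphi(\bar x')&=\lim_j\varphi(\bar y',\bar z'[j],\bar w')
=\lim_j\varphi(\bar y,\bar z[j],\bar w)
=\lim_j\lim_i\varphi(\bar y[i],\bar z[j],\bar w).
\end{align*}
For all $i,j$, the truth values under the two double limits agree by the induction hypothesis. Hence $\varphi(\bar x)=\varphi(\bar x')$ by \eqref{e:swap}.
\end{proof}

\subsection{Representing models of stable theories}

\begin{theorem}\label{t:rep}
For every $M\models T$ there is $I\in\Ex^1_{|T|^+,|T|}(\keq)$, with the same universe as $M$, such that the identity map is a representation of $M$ in $I$.
\end{theorem}

\begin{proof}
Take a tower and elements $a_\alpha$ as in Claim \ref{c:tower}. Give each $x\in N_\delta$ a \emph{label} $\ell(x)\in M$ of the same height: $\ell(x)=x$ if $x\in N_0$, and $\ell(x)=a_\alpha$ if $\hgt(x)=\alpha+1$. For $\eta=\langle j_1,\dots,j_n\rangle\in J^{<\omega}$ write $x[\eta]=x[j_1]\cdots[j_n]$, which is $x$ when $n=0$. There are $\kappa$ such sequences $\eta$. The structure $I$ is defined as follows.
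\begin{enumerate}
\item For $b\in M$, let $F_\eta(b)=\ell(b[\eta])$ if this differs from $b$, and leave $F_\eta(b)$ undefined otherwise. In particular, no $F_\eta$ is defined at a point of $N_0$.
\item If $F_\eta(b)$ is defined, then either it has smaller height than $b$, or it is some $a_\alpha$ and $b$ is another element of height $\alpha+1$. So the relation ``$c=F_\eta(b)$ for some $\eta$'' is well founded, and we can define $\rho:M\to\kappa^+$ by recursion. On $N_0$, let $\rho$ be an injection into $\kappa$. For $b\notin N_0$, let $\rho(b)$ be the least ordinal $\geq\kappa$ that exceeds all the $\rho(F_\eta(b))$. It is below $\kappa^+$ because $\kappa^+$ is regular. Put $P_\gamma=\rho^{-1}(\{\gamma\})$.
\end{enumerate}
Then $I\in\Ex^1_{\kappa^+,\kappa}(\keq)$, and the range of the identity map is all of $I$.

Suppose that $\bar b$ and $\bar b'$ have the same quantifier-free type in $I$. By Lemma \ref{l:match}, it is enough to check that
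\[
R=\{(b_k[\eta],b'_k[\eta]):k<\lg\bar b,\ \eta\in J^{<\omega}\}
\]
is a matching. Clause (b) is clear. The label $\ell(b_k[\eta])$ is $F_\eta(b_k)$ when that is defined, and is $b_k$ otherwise. So the quantifier-free type of $\bar b$ records the part containing each of these labels, and which of them are equal. Thus, for $(x,x'),(y,y')\in R$,
\[
\rho(\ell(x))=\rho(\ell(x')),\qquad \ell(x)=\ell(y)\iff\ell(x')=\ell(y').
\]
The first relation gives (a), because $\rho\circ\ell$ is injective on $N_0$ and takes values below $\kappa$ exactly there. Outside $N_0$, two elements have the same height if and only if they have the same label. So the second relation, together with (a), gives (c).
\end{proof}

This completes the proof of Theorem \ref{t:main}.

\subsection{Representing models of \texorpdfstring{$\omega$}{omega}-stable theories}

\begin{discussion}
The supplement on $\omega$-stable theories in \cite{CS} also needs no decomposition into layers. Here we do use forking, in the manner of the classical reordering of constructions (cf.\ \cite[Ch.~IV]{Shc}).

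The result concerns weak representations, which is the notion adopted in \cite{Sh1043}. This cannot be avoided. If an uncountable $M$ is represented with range closed under subterms, then the range contains $|M|$ generators, so $|M|$ elements have the same type. That fails for a disjoint union of unary predicates of sizes $\aleph_n$, $n<\omega$.
\end{discussion}

\begin{fact}[{see \cite[Chs.~6 and 8]{TZ}}]\label{f:omega}
Let $T$ be $\omega$-stable.
\begin{enumerate}
\item Nonforking is invariant under elementary maps, monotone, symmetric, transitive and of finite character.
\item Every complete type has the same Morley rank and degree as its restriction to some finite set. If a type $q$ over $E$ has the same rank and degree as $q{\upharpoonright}B$, where $B\subseteq E$, then $q$ is the unique nonforking extension of $q{\upharpoonright}B$ to $E$.
\end{enumerate}
\end{fact}

\begin{theorem}[Cohen--Shelah]
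Every $\omega$-stable $T$ is weakly $\Ex^2_{\omega,\omega}(\keq)$-representable.
\end{theorem}

\begin{proof}
Well-order $M\models T$ arbitrarily, and write $E_{<a}=\{e\in E:e<a\}$. For $a\in M$, choose a tuple $\bar c_a$ from $M_{<a}$ such that $\tp(a/\bar c_a)$ has the rank and degree of $\tp(a/M_{<a})$. By Fact \ref{f:omega}(2):
\begin{enumerate}
\item[$(*)_1$] If $\bar c_a\subseteq E\subseteq M_{<a}$, then $\tp(a/E)$ is the unique nonforking extension of $\tp(a/\bar c_a)$ to $E$.
\end{enumerate}
Call $E\subseteq M$ \emph{closed} if $\bar c_e\subseteq E$ for all $e\in E$. Then:
\begin{enumerate}
\item[$(*)_2$] If $E$ is closed, $\bar c_a\subseteq E$ and $a\notin E$, then $\tp(a/E)$ does not fork over $\bar c_a$.
\end{enumerate}
To see this, note that $\tp(a/E_{<a})$ does not fork over $\bar c_a$, and add the elements $e>a$ of $E$ in increasing order. By $(*)_1$ for $e$, the type $\tp(e/E_{<e}\cup\{a\})$ does not fork over $E_{<e}$. Symmetry and transitivity give the step that adds $e$, and finite character gives the limit steps.

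There are countably many types $p_a=\tp(a,\bar c_a)$. Give each such type $p$ its own operation symbol $G_p$, whose arity is the number of variables of $p$. Take distinct generators $x_a$ $(a\in M)$, and define recursively
\[
f(a)=G_{p_a}(x_a,f(\bar c_a)).
\]
Suppose that $f(\bar b)$ and $f(\bar b')$ have the same quantifier-free type. Let $A,A'$ be the least closed sets containing $\bar b,\bar b'$. The subterms of $f(\bar b)$ are the $f(a)$ and $x_a$ with $a\in A$, so $A$ is finite; likewise for $\bar b'$ and $A'$. The isomorphism between the two sets of subterms yields a bijection $h:A\to A'$ with $h(\bar b)=\bar b'$, $p_{h(a)}=p_a$ and $h(\bar c_a)=\bar c_{h(a)}$.

Let $a\in A$, and assume inductively that $h$ is elementary on $E=A_{<a}$. The set $h(E)$ is closed, contains $\bar c_{h(a)}$ and omits $h(a)$. By $(*)_2$ and $p_{h(a)}=p_a$, the pullback of $\tp(h(a)/h(E))$ under $h$ is a nonforking extension of $\tp(a/\bar c_a)$. By $(*)_1$ it equals $\tp(a/E)$, so $h$ is elementary on $E\cup\{a\}$. Hence $h$ is elementary, and $\tp(\bar b)=\tp(\bar b')$.
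\end{proof}

\section{Appendix: a combinatorial claim}

We include the standard proof of \eqref{e:swap}.

\begin{claim}\label{c:swap}
If $T$ is stable, then $\lim_i\lim_j\varphi(\bar b_i,\bar c_j)=\lim_j\lim_i\varphi(\bar b_i,\bar c_j)$ for every formula $\varphi$ with parameters and all families $\langle\bar b_i:i\in J\rangle$, $\langle\bar c_j:j\in J\rangle$.
\end{claim}

\begin{proof}
Absorb the parameters into the $\bar c_j$. If the two sides differ, then after possibly negating $\varphi$, both
\[
X=\{i:\lim_j\varphi(\bar b_i,\bar c_j)\text{ is true}\},\qquad
Y=\{j:\lim_i\varphi(\bar b_i,\bar c_j)\text{ is false}\}
\]
belong to $U$. For $n=0,1,\dots$, choose first $i_n\in X$ with $\neg\varphi(\bar b_{i_n},\bar c_{j_m})$ for all $m<n$, and then $j_n\in Y$ with $\varphi(\bar b_{i_m},\bar c_{j_n})$ for all $m\leq n$. Each choice is made from a finite intersection of members of $U$, so it is possible. Now $\varphi(\bar b_{i_m},\bar c_{j_n})$ holds exactly when $m\leq n$, contradicting stability.
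\end{proof}

\end{document}
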